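\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmM}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uc}{\mathbb{S}}
\newcommand{\cdisk}{\overline{\mathbb{D}}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\md}{\mathcal{MD}}
\newcommand{\ta}{\mathrm{Tag}}
\newcommand{\ch}{\mathrm{CH}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cmld}{\mathrm{CML}(\mathcal D)}
\newcommand{\si}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The model for cubic dendritic polynomials]{Persistent cuts and the model for cubic dendritic polynomials}
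\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Blokh, Oversteegen, Ptacek and Timorin tagged every critically marked cubic dendritic polynomial by a product of two polygons in the closed bidisk.
They proved that the tags are disjoint or equal, and that collapsing them gives a continuous model of the space of such polynomials.
We give a short proof of this theorem.
It rests on one observation: a pair of preperiodic rays that land together, at a point whose orbit is not critical, still land together for every polynomial with a nearby tag.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The \emph{connectedness locus} $\Mc_d$ consists of the monic centered polynomials $P$ of degree $d$ whose Julia set $J(P)$ is connected.
A basic problem is to describe $\Mc_d$, or a large part of it, in terms of the arguments of external rays.
Below, all polynomials are monic and centered.
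We identify the boundary $\uc$ of the closed unit disk $\cdisk$ with $\R/\Z$ and call its points \emph{angles}.
We write $\ch(E)$ for the convex hull of $E\subset\uc$, and $\ol{xy}$ for the chord joining the angles $x$ and $y$.

\subsection{The quadratic model}
For the Mandelbrot set $\Mc_2$, such a description is due to Douady and Thurston \cite{dou93,thu85}.
A polynomial $z^2+c$ with locally connected Julia set and with $c$ in that set is tagged by the convex hull of the angles whose rays land at $c$.
Different tags are disjoint, and they generate a lamination of the disk.
Collapsing its leaves and finite gaps gives the ``pinched disk'' model of $\Mc_2$.

\subsection{Dendritic polynomials and their mixed tags}
A polynomial $P$ is \emph{dendritic} if $J(P)$ is connected and all cycles of $P$ are repelling.
Even when $J(P)$ is not locally connected, Kiwi \cite{kiw04} associates with $P$ an equivalence relation $\sim_P$ on $\uc$ with finite classes, and a monotone map $m_P$ of $J(P)$ onto the dendrite $\uc/{\sim_P}$ (see Theorem~\ref{t:kiwi}).
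In this way each point $z\in J(P)$ determines a $\sim_P$-class, whose convex hull we denote by $G_{P,z}$.

Let $\md_3$ be the space of triples $(P,c,d)$, where $P$ is a cubic dendritic polynomial and $c,d$ are its critical points, listed with multiplicity.
We often abbreviate such a triple to $P$.
The roots of $P(z)=P(c)$ are $c$, $c$ and the \emph{co-critical point} $c^*=-2c$.
Following \cite{bopt19}, define the \emph{mixed tag}
$$
\ta(P,c,d)=G_{P,c^*}\times G_{P,P(d)}\subset\cdisk\times\cdisk .
$$

\subsection{Statement of the main result}
Let $\cmld$ be the family of all mixed tags, and let $\cmld^+$ be their union.
Write $\pi:\cmld^+\to\md_3^{comb}$ for the quotient map that collapses each tag to a point.
We reprove the following theorem of Blokh, Oversteegen, Ptacek and Timorin \cite{bopt19}.

\begin{thmM}
Any two mixed tags of elements of $\md_3$ are either disjoint or equal.
The tags form an upper semi-continuous decomposition of $\cmld^+$, so that $\md_3^{comb}$ is a separable metrizable space.
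The map $\pi\circ\ta:\md_3\to\md_3^{comb}$ is continuous and onto.
\end{thmM}

The proof uses \emph{cuts} of $P$: chords whose two rays land at a common preperiodic point with no critical point in its orbit.
Cuts separate any two $\sim_P$-classes, and each cut persists for all polynomials whose tags come close to $\ta(P)$.
These two facts give disjointness and upper semi-continuity at once.
Cuts also persist when $P$ itself is perturbed, and this gives continuity.

\subsection{Previous work and organization of the paper}
The only earlier proof known to us is that of \cite{bopt19} (see also \cite{bopt17}); the recent paper \cite{bot26} extends some of its results.
That proof turns intersecting tags into linked critical quadrilaterals of auxiliary geodesic laminations, and applies a rigidity theorem from the memoir \cite{bopt20}.
It also needs Hausdorff limits of laminations, results on periodic and wandering gaps, and a separate treatment of all-critical triangles.
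We use none of these.
Besides textbook facts, we quote Kiwi's construction, without which the tags are not defined, and the Douady--Hubbard stability of rays.
On the other hand, \cite{bopt19,bopt20} also treat laminations that are not dendritic, and we do not.

Several of our ideas are borrowed.
Deciding whether two rays land together from their itineraries with respect to a critical portrait goes back to \cite{bfh92}, see also \cite{kiw05}.
Changing the portrait from one iterate to the next is the ``smart criticality'' of \cite{bopt20}; here it is needed only along one finite orbit.
Separating parameters by persistent ray pairs is familiar in the quadratic and unicritical cases \cite{mil00,sch99}.
Proposition~\ref{p:cuts} is proved by a standard horseshoe argument; see \cite{blo12} for related results on periodic cutpoints.
For critical points, Lemma~\ref{l:poly} is contained in \cite{bopt20}.
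Our contribution is Lemma~\ref{l:tags} and the reduction of the theorem to the persistence of cuts.

Section~\ref{s:basic} recalls Kiwi's construction and shows that there are enough cuts.
Section~\ref{s:pers} proves that cuts persist.
The Main Theorem is deduced in Section~\ref{s:main}.

\section{Dendritic laminations and their properties}\label{s:basic}

Set $\si(t)=3t$ and $\si(\ol{xy})=\ol{\si(x)\si(y)}$.
Arcs $(x,y)$ and $[x,y]$ of $\uc$ run counterclockwise from $x$ to $y$.
The \emph{holes} of a finite set $E\subset\uc$ are the components of $\uc\sm E$.
Periodic points count as preperiodic, and the orbit of a point includes the point.
Recall that rays with rational angles land at preperiodic points, and that if a periodic ray lands at a point, then all rays landing there have the same period \cite[\S18]{mil06}.
Throughout this section, $(P,c,d)\in\md_3$ is fixed.

\subsection{Fibers and classes}
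Two points of $J(P)$ lie in the same \emph{fiber} if they belong to the same component of $J(P)\sm Z$ for every finite set $Z$ of preperiodic points that contains neither of them.

\begin{thm}[Kiwi \cite{kiw04}; see also \cite{bco11}]\label{t:kiwi}\
\begin{enumerate}
\item The fibers are continua that partition $J(P)$.
The quotient space $X$ is a dendrite, and the quotient map $m_P$ semiconjugates $P$ to a continuous map $f:X\to X$.
\item The impression of each angle lies in one fiber.
The resulting map $\psi:\uc\to X$ is continuous and onto, and $\psi\circ\si=f\circ\psi$.
The sets $\psi^{-1}(w)$ are finite and have pairwise disjoint convex hulls, and $\si$ maps each of them onto another such set.
\item The fiber of a preperiodic point consists of that point alone.
\end{enumerate}
\end{thm}

By definition, $x\sim_P y$ means $\psi(x)=\psi(y)$.
We call the sets $\psi^{-1}(w)$ \emph{classes} or \emph{$P$-classes}, and $\psi^{-1}(m_P(z))$ the \emph{class of $z$}.
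Any two points of the dendrite $X$ are joined by a unique arc, and this arc lies in every connected set containing them.
Arcs in $X$ are non-degenerate unless stated otherwise.

\begin{lem}\label{l:basic}\
\begin{enumerate}
\item The rays of a preperiodic class land at one point, which is a whole fiber.
\item Each iterate of $f$ has finitely many fixed points.
\item Each arc in $X$ contains infinitely many preperiodic points of $f$.
\end{enumerate}
\end{lem}

\begin{proof}
A preperiodic class is finite, so its angles are rational.
Their rays land at preperiodic points of the corresponding fiber, and Theorem~\ref{t:kiwi}(3) gives (1).
Hence every fixed point of $f^n$ is the image of a fixed point of $P^n$, which gives (2).
If $I\subset X$ is an arc, then $m_P^{-1}(I)$ is a continuum containing more than one fiber.
By the definition of fibers it contains a preperiodic point, and hence so does $I$.
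Applying this to disjoint subarcs gives (3).
\end{proof}

Let $A$, $B$, $C$, $D$ be the classes of $c^*$, $P(d)$, $c$, $d$, respectively.
Thus $\ta(P)=\ch(A)\times\ch(B)$ and $B=\si(D)$.

\begin{lem}\label{l:crit}
The map $\si$ is injective on every class other than $C$ and $D$.
If $C\ne D$, then it is two-to-one on each of $C$ and $D$, and $\si(C)\ne\si(D)$.
If $C=D$, then $A=C=\si^{-1}(B)$.
In both cases $C=(A+\frac13)\cup(A-\frac13)$.
\end{lem}

\begin{proof}
This is the usual degree count.
Let $Y$ be a fiber, and let $Y'$ be the fiber containing $P(Y)$.
The filled Julia set has no interior, so $Y'$ does not separate the plane.
Take a Jordan disk $V\supset Y'$ with no critical values in $V\sm Y'$.
The set $P^{-1}(Y')$ is a finite union of fibers, and each component of $P^{-1}(V)$ is a disk containing exactly one of them.
The disk containing $Y$ maps onto $V$ with degree $k$, where $k-1$ is the number of critical points in $Y$, counted with multiplicity.
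Lifting the tails of rays, we see that $\si$ is $k$-to-one on the class of $Y$.

If $C=D$, then $k=3$ for the fiber of $c$, so this fiber contains $c^*$ and $A=C=\si^{-1}(B)$.
If $C\ne D$, then $k=2$ for both critical fibers, and $\si(C)\ne\si(D)$ since no angle has four preimages.
In this case $c^*$ is not in the fiber of $c$, so $A=\si^{-1}(\si(C))\sm C$.
The formula for $C$ follows.
\end{proof}

\subsection{Critical portraits}
Given angles $a$ and $v$, let $t$ be the preimage of $v$ in $[a-\frac13,a)$.
Denote by $\Theta(a,v)$ the following pair of non-crossing chords.
The \emph{first chord} joins $a+\frac13$ to $a+\frac23$.
The \emph{second chord} joins $t$ to $t+\frac13$; its endpoints are the two preimages of $v$ in $[a-\frac13,a+\frac13)$.
The three sets
$$
[a+\tfrac13,a+\tfrac23],\qquad [t,t+\tfrac13],\qquad [a-\tfrac13,t]\cup[t+\tfrac13,a+\tfrac13]
$$
are the \emph{sectors} of $\Theta(a,v)$.
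Two distinct points of a sector have the same $\si$-image only if both are endpoints of these chords.
A connected subset of $\cdisk$ that misses both chords meets at most one sector.

\begin{dfn}[Portraits]
A \emph{portrait of $P$} is a pair $\Theta(a,v)$ with $a\in A$ and $v\in B$.
\end{dfn}

By Lemma~\ref{l:crit}, the first chord of a portrait has its endpoints in $C$.
The second has its endpoints in $D$.
This is clear if $C=D$.
Otherwise $D$ contains two preimages of $v$ and lies strictly on one side of the first chord, and only the longer side can contain two such points.

\begin{lem}\label{l:sector}
If $W$ is a sector of a portrait of $P$, then $\psi(W)$ is a continuum on which $f$ is injective.
Every arc in $X$ has an initial segment on which $f$ is injective.
\end{lem}

\begin{proof}
The set $\psi(W)$ is connected because $\psi(t)=\psi(t+\frac13)$.
Let $\g$ and $\h$ be classes that meet $W$ and have the same image.
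If both belong to $\{C,D\}$, then $\g=\h$ by Lemma~\ref{l:crit}.
Otherwise, say, $\g\ne C,D$.
Then $\ch(\g)$ misses the portrait, so $\g\subset W$.
A point of $\h\cap W$ has the same image as some point of $\g$, and therefore equals that point.
Again $\g=\h$.

The three closed sets $\psi(W)$ cover $X$ and meet only at $\psi(C)$ and $\psi(D)$.
Hence an arc whose interior avoids these two points lies in one of the three sets.
This proves the last claim.
\end{proof}

\subsection{Cuts}

\begin{dfn}[Cuts]
A \emph{cut} of $P$ is a chord joining two distinct angles of a preperiodic class whose orbit contains neither $C$ nor $D$.
\end{dfn}

A cut has a finite orbit.
This orbit consists of cuts, and all of them are disjoint from $\ch(C)\cup\ch(D)$.
We say that a chord $\ol{xy}$ \emph{separates} two sets of angles if one lies in $(x,y)$ and the other in $(y,x)$.

\begin{prop}\label{p:cuts}
Any two distinct $P$-classes are separated by infinitely many cuts of $P$.
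\end{prop}

\begin{proof}
Let $F$ be the set of periodic points in the orbits of $\psi(C)$ and $\psi(D)$.
It is a union of at most two cycles.
Call an arc in $X$ \emph{bad} if all its preperiodic points eventually enter $F$.

It suffices to show that there are no bad arcs.
Indeed, the arc joining the two given points of $X$ then has infinitely many preperiodic interior points $w$ whose orbits avoid $F$, and hence avoid $\psi(C)$ and $\psi(D)$.
The $\psi$-image of a hole of $\psi^{-1}(w)$ is connected and misses $w$.
So the given classes lie in different holes, and an edge of $\ch(\psi^{-1}(w))$ is a cut separating them.

For arcs $I$ and $I'$, write $I\to I'$ if some $f^n$ with $n\ge1$ maps a subarc of $I$ homeomorphically onto $I'$.
This relation is transitive.
If $I$ is bad and $I\to I'$, then all subarcs of $I'$ are bad.
Say that two arcs issuing from $w\in X$ have the same \emph{germ} if they share an initial segment.
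Germs at $w$ correspond to components of $X\sm\{w\}$, so there are finitely many of them, at most one for each hole of $\psi^{-1}(w)$.
By Lemma~\ref{l:sector}, $f$ maps germs to germs.

Let $\gamma$ be a periodic germ at a point $w\in F$, and let $g$ be an iterate of $f$ fixing $\gamma$.
Choose an arc $I_\gamma$ with germ $\gamma$ so short that $g$ is injective on it, $I_\gamma\cup g(I_\gamma)$ is an arc issuing from $w$, and $I_\gamma\sm\{w\}$ contains neither points of $F$ nor fixed points of $g$.
Then $g$ moves all points of $I_\gamma\sm\{w\}$ in the same direction.
If it moved them towards $w$, none of them would be preperiodic, contrary to Lemma~\ref{l:basic}(3).
So it moves them away from $w$, and the successive pullbacks of $I_\gamma$ under $g|_{I_\gamma}$ shrink to $w$.
Thus $I\to I_\gamma$ for every arc $I$ with germ $\gamma$.
Fix a subarc $I'_\gamma\subset I_\gamma\sm\{w\}$.

Suppose that $I$ is a bad arc.
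It contains a preperiodic point, and a germ of $I$ at this point eventually maps to a periodic germ $\gamma$ at a point of $F$.
Hence $I\to I_\gamma$, and $I'_\gamma$ is bad.
Repeat the argument with $I'_\gamma$ in place of $I$, and so on.
Some germ must occur twice, so there is a germ $\gamma$ such that $I'_\gamma$ is bad and $I'_\gamma\to I_\gamma\supset I'_\gamma$.
By the intermediate value theorem, $I'_\gamma$ contains a periodic point.
This point is not in $F$, so it never enters $F$, a contradiction.
\end{proof}

\section{Persistence of cuts}\label{s:pers}

We begin with a criterion for two rational angles to be equivalent.
In it, the portrait may depend on $n$.

\begin{lem}\label{l:close}
Let $Q\in\md_3$, and let $x,y$ be rational angles.
Suppose that for every $n\ge0$ the chord $\si^n(\ol{xy})$ is disjoint from some portrait of $Q$.
Then $x\sim_Q y$.
\end{lem}

\begin{proof}
Let $X$, $f$ and $\psi$ refer to $Q$.
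Let $I_n\subset X$ be the possibly degenerate arc from $\psi(\si^n(x))$ to $\psi(\si^n(y))$.
The angles $\si^n(x)$ and $\si^n(y)$ lie in one sector of a portrait of $Q$.
By Lemma~\ref{l:sector}, $f$ is injective on $I_n$, and so maps it homeomorphically onto $I_{n+1}$.
Since $x$ and $y$ are rational, there are $k\ge 0$ and $N\ge1$ such that $f^N$ is a homeomorphism of $I_k$ fixing its endpoints.
All preperiodic points of such a homeomorphism are fixed.
By parts (2) and (3) of Lemma~\ref{l:basic}, $I_k$ is a single point.
Hence so is $I_0$.
\end{proof}

The next lemma is the only place where the particular form of the mixed tag matters.
It involves no iteration.
We write $\dist(E,E')$ for the least distance between a point of $E$ and a point of $E'$.

\begin{lem}\label{l:tags}
Let $P\in\md_3$, and let $\ell$ be a non-degenerate chord disjoint from $\ch(C)\cup\ch(D)$.
There is $\e>0$ such that every $Q\in\md_3$ with $\dist(\ta(Q),\ta(P))<\e$ has a portrait disjoint from $\ell$.
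\end{lem}

\begin{proof}
Let $A',B',C',D'$ be the classes of $Q$ that correspond to $A,B,C,D$.
If a closed arc of $\uc$ misses $A$, then its convex hull is at a positive distance from $\ch(A)$.
So, for small $\e$, this arc cannot contain $A'$.
Passing to complements, and arguing in the same way for $B$, we obtain:
\begin{itemize}
\item[$(*)$] a given open arc containing $A$ (respectively, $B$) meets $A'$ (respectively, $B'$), provided that $\e$ is small enough.
\end{itemize}
We will apply $(*)$ to at most three arcs, which depend only on $P$ and $\ell$.

\smallskip\noindent\emph{Case 1: $\ell$ separates $C$ from $D$.}
Write $\ell=\ol{xy}$ with $C\subset(x,y)$ and $D\subset(y,x)$.
Each of these arcs contains two angles that differ by $\frac13$, so both lengths are strictly between $\frac13$ and $\frac23$.
Hence the angles $a$ with $[a+\frac13,a+\frac23]\subset(x,y)$ form an open arc containing $A$.
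Likewise, the angles $v$ with two preimages in $(y,x)$ form an open arc containing $B$.
By $(*)$, we can choose $a\in A'$ and $v\in B'$ in these two arcs.
The first chord of $\Theta(a,v)$ has its endpoints in $(x,y)$.
Since $(y,x)\subset[a-\frac13,a+\frac13)$, the second has its endpoints in $(y,x)$.
Both chords miss $\ell$.

\smallskip
If Case 1 does not hold, then the endpoints of $\ell$ bound a closed arc $S$ disjoint from $C\cup D$.
It suffices to find a portrait of $Q$ with no endpoint in $S$.

\smallskip\noindent\emph{Case 2: $\si(s)\in B$ for some $s\in S$.}
Let $a\in A$.
Both preimages of $\si(s)$ in $[a-\frac13,a+\frac13)$ belong to $D$, so $s$ is outside this arc.
As $S$ avoids the points $a\pm\frac13$ of $C$, we get
\begin{equation}\label{e:short}
S\subset(a+\tfrac13,a+\tfrac23).
\end{equation}
The angles $a$ satisfying \eqref{e:short} thus form an open arc containing $A$.
By $(*)$, some $a\in A'$ satisfies \eqref{e:short}.
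For any $v\in B'$, all endpoints of $\Theta(a,v)$ lie in $[a-\frac13,a+\frac13]$, hence outside $S$.

\smallskip\noindent\emph{Case 3: $\si(S)$ misses $B$.}
Then $S$ is shorter than $\frac13$, and the arcs $S$ and $S_\pm=S\pm\frac13$ are pairwise disjoint.
By $(*)$, there is $v\in B'\sm\si(S)$.
If some $a\in A'$ lies outside $S_+\cup S_-$, then $\Theta(a,v)$ has no endpoint in $S$, and we are done.

Suppose instead that $A'\subset S_+\cup S_-$.
Since $S$ misses $C$, both $S_+$ and $S_-$ miss $A$.
By $(*)$, neither of them contains $A'$, so $A'$ meets both.
Then $C'=(A'+\frac13)\cup(A'-\frac13)$ meets each of $S$, $S_+$ and $S_-$.
The three preimages of $v$ alternate with these three arcs, and at least two of them belong to $D'$.
Hence $\ch(D')$ meets $\ch(C')$, that is, $C'=D'$.
By Lemma~\ref{l:crit}, $A'$ then contains the preimages of $v$.
These lie outside $S_+\cup S_-$, a contradiction.
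\end{proof}

\begin{thm}[Persistence of cuts]\label{t:pers}
Let $\ol{xy}$ be a cut of $P\in\md_3$.
There is $\e>0$ such that $x\sim_Q y$ for every $Q\in\md_3$ with $\dist(\ta(Q),\ta(P))<\e$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{l:tags} to each of the finitely many chords $\si^n(\ol{xy})$, take the least $\e$, and use Lemma~\ref{l:close}.
\end{proof}

\section{Proof of the main result}\label{s:main}

For a sequence of sets $E_i$, let $\limsup E_i$ be the set of all accumulation points of sequences $e_i\in E_i$.
If $G_i$ and $G$ are convex hulls of finite sets of angles, then $\limsup G_i\subset G$ holds as soon as all accumulation points of vertices of the sets $G_i$ lie in $G$.

\subsection{Upper semi-continuity of tags}

\begin{thm}\label{t:usc}
Let $P,P_i\in\md_3$ satisfy $\dist(\ta(P_i),\ta(P))\to0$.
Let $G$ be the convex hull of a $P$-class, and let $G_i$ be the convex hull of a $P_i$-class.
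If $\dist(G_i,G)\to0$, then $\limsup G_i\subset G$.
In particular, $\limsup\ta(P_i)\subset\ta(P)$.
\end{thm}

\begin{proof}
Suppose not.
After passing to a subsequence, we have vertices $t_i$ of $G_i$ that converge to an angle $t\notin G$.
By Proposition~\ref{p:cuts}, infinitely many cuts of $P$ separate $t$ from the vertices of $G$.
Let $\ell$ be any one of them.
For large $i$, the convex set $G_i$ has points on both sides of $\ell$, and so meets $\ell$.
By Theorem~\ref{t:pers}, $\ell$ lies in the convex hull of a $P_i$-class for large $i$.
This hull must be $G_i$.

Now let $x$ be an endpoint of one such cut, and choose $k\ge0$ and $n\ge1$ with $\si^{k+n}(x)=\si^k(x)$.
This equation has finitely many solutions, so another such cut has an endpoint $x'$ that does not satisfy it.
For large $i$, both $x$ and $x'$ are vertices of $G_i$.
By Lemma~\ref{l:basic}(1), the rays of $P_i$ with angles $\si^k(x)$ and $\si^k(x')$ then land at the same point.
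The first ray is periodic, so the second has the same period.
This contradicts the choice of $x'$.

The last claim follows by applying the first to both factors of the tags.
\end{proof}

\begin{cor}\label{c:disj}
If $\ta(P)$ meets $\ta(Q)$, then ${\sim_P}={\sim_Q}$ and $\ta(P)=\ta(Q)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:usc} to constant sequences, with $P_i=Q$.
It shows that if the hull of a $Q$-class meets the hull of a $P$-class, then the former is contained in the latter.
By symmetry, the two hulls are equal.
Both claims follow.
\end{proof}

\subsection{Continuity}
We use the following form of the stability of rays.
A \emph{closed ray} is a ray together with its landing point and $\infty$.

\begin{thm}[{\cite[Expos\'e VIII]{dh}; see also \cite[Appendix B]{gm93}}]\label{t:stab}
Let $P_i\to P$ in $\Mc_3$.
Suppose that the rays of $P$ with rational angles $x$ and $y$ land at one point, whose orbit contains no critical point and ends in a repelling cycle.
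Then, for large $i$, the rays of $P_i$ with angles $x$ and $y$ also land at one point.
These closed rays converge to the corresponding closed rays of $P$ in the Hausdorff metric of the sphere.
\end{thm}

\begin{lem}\label{l:poly}
If $P_i\to P$ in $\md_3$, and points $z_i\in J(P_i)$ converge to $z\in J(P)$, then $\limsup G_{P_i,z_i}\subset G_{P,z}$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, vertices $t_i$ of $G_{P_i,z_i}$ converge to an angle $t\notin G_{P,z}$.
By Proposition~\ref{p:cuts}, there is a cut $\ol{xy}$ of $P$ such that the class of $z$ lies in $(x,y)$ and $t\in(y,x)$.
The closed rays of $P$ with angles $x$ and $y$ form a Jordan curve $\Gamma$.
Let $V$ be the complementary component of $\Gamma$ that contains the rays with angles in $(x,y)$.
By Theorem~\ref{t:stab}, we can define $\Gamma_i$ and $V_i$ for $P_i$ in the same way when $i$ is large, and $\Gamma_i\to\Gamma$.

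The curve $\Gamma$ meets $J(P)$ in one point, and this point is a whole fiber.
Every other fiber is connected, so it lies on one side of $\Gamma$, together with the rays that accumulate on it.
Thus a point of $J(P)$ belongs to $V$ if and only if its class lies in $(x,y)$.
The same holds for $P_i$ and $V_i$.

In particular, $z\in V$.
Fix $s\in(x,y)$, and join $z$ by a path in $V$ to a point of high potential on the ray of $P$ with angle $s$.
For large $i$, a fixed small connected neighborhood of this path misses $\Gamma_i$ and contains $z_i$.
It also meets the ray of $P_i$ with angle $s$, because the B\"ottcher coordinate depends continuously on the polynomial.
Hence $z_i\in V_i$ and $t_i\in(x,y)$.
This contradicts $t_i\to t\in(y,x)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Corollary~\ref{c:disj}, tags are disjoint or equal.
By Theorem~\ref{t:usc} and compactness of the bidisk, for every tag $T$ and every open set $U\supset T$, all tags that meet a small enough neighborhood of $T$ are contained in $U$.
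This is upper semi-continuity.
The quotient of a separable metric space by an upper semi-continuous decomposition into compact sets is separable and metrizable \cite{dav86}, so $\md_3^{comb}$ has these properties.

The map $\pi\circ\ta$ is onto by definition.
Let $(P_i,c_i,d_i)\to(P,c,d)$ in $\md_3$.
Then $c_i^*\to c^*$ and $P_i(d_i)\to P(d)$, so Lemma~\ref{l:poly} gives $\limsup\ta(P_i)\subset\ta(P)$.
Let $O$ be an open neighborhood of $\pi(\ta(P))$.
Then $\pi^{-1}(O)$ is open in $\cmld^+$ and contains $\ta(P)$.
Hence it contains $\ta(P_i)$ for large $i$, that is, $\pi(\ta(P_i))\in O$.
So $\pi\circ\ta$ is continuous.
\end{proof}

\end{document}
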